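\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}{Claim}[definition]

\title{A Marker--Steinhorn Theorem for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification:} 03C64, 03C45.}

\begin{abstract}
We characterize the definable Keisler measures over an arbitrary o-minimal structure in terms of cuts. In contrast with the case of types, the criterion involves independent copies of the measure, and no fixed number of copies is enough.
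\end{abstract}

\section{Introduction}

\subsection{Definable measures}

Let $M$ be an o-minimal structure. A \emph{Keisler measure} $\mu$ on $M^n$ is a finitely additive probability measure on the definable subsets of $M^n$. Given a formula $\varphi(x,y)$, the measure is \emph{$\varphi$-definable} if, for every $\varepsilon>0$, one can partition $M^{|y|}$ into finitely many definable sets, on each of which the function $b\mapsto\mu(\varphi(x,b))$ varies by at most $\varepsilon$. It is \emph{definable} if this holds for all $\varphi$. A cut $(P,Q)$ of $M$ is \emph{irrational} if both sides are non-empty, $P$ has no maximum and $Q$ has no minimum. We say that $\mu$ \emph{charges} such a cut if some definable function $f:M^n\to M$ satisfies
\[
\inf\{\mu(s<f(x)<t) : s\in P,\ t\in Q\}>0.
\]

For $\{0,1\}$-valued measures, that is, for types, being definable is equivalent to charging no irrational cut. This is the theorem of Marker and Steinhorn~\cite{MS}; see also Pillay~\cite{Pil}, and And\'ujar Guerrero~\cite{AG} for a complete proof in full generality. Much less is known about measures. Borel probability measures on o-minimal expansions of the real field are smooth, and hence definable (Hrushovski, Pillay and Simon~\cite{HPS}, Simon~\cite{Sim}). Chernikov, Pillay and Simon~\cite{CPS} showed that, if all types over a model of an NIP theory are definable, then so are all measures over it. For o-minimal $M$ this settles the case where there are no irrational cuts at all. These results leave open which measures are definable over any other o-minimal structure. We know of no earlier characterization, nor of a place where the problem is posed in print.

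We solve this problem for every o-minimal structure. Theorem~\ref{thm:main} states that $\mu$ is definable if and only if none of its powers $\mu_k$ charges an irrational cut, where $\mu_k$ is the $k$-th Morley power of any coheir of $\mu$. For countable structures with definable Skolem functions we also obtain a structure theorem (Theorem~\ref{thm:decomposition}): the definable measures are exactly those which, piecewise, are families of definable types over a smooth measure.

Section~\ref{sec:conv} contains our notation and an elementary definition of the powers. Section~\ref{sec:obstruction} shows that the direct analogues of the statement for types are false. Section~\ref{sec:irr} studies the extensions of $M$ obtained by filling irrational cuts, and Section~\ref{sec:proof} contains the proofs of both theorems. We do not determine the exact number of copies needed for a given number of parameter variables. That is the subject of Question~\ref{q:copies}.

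\subsection{Conventions}\label{sec:conv}

The order of $M$ is dense and has no endpoints. All tuples, sets and models lie in a sufficiently saturated $\UU\succ M$. Formulas may have parameters from $M$, and ``definable set'' and ``definable function'' refer to parameters from $M$ unless we say otherwise. For monotonicity and dimension theory we refer to~\cite{vdD}. Over every set there is a prime model, and it is atomic over that set~\cite{PS}. We use the theorem for types in the following form.

\begin{fact}[\cite{MS, AG}]\label{fact:MS}
A complete type over an o-minimal structure $K$ is definable if and only if it has a realization in an elementary extension of $K$ which realizes no irrational cut of $K$.
\end{fact}

Given a model $K$, we write $A\perp_K B$ if $\tp(A/K)\cup\tp(B/K)$, in disjoint variables, determines a complete type over $K$. This relation (weak orthogonality) is symmetric, and depends only on the two types. We omit the subscript when $K=M$.

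We identify a Keisler measure with its extension to a regular Borel measure on the space of types over $M$. If $e$ is a tuple in $\UU$, then $[\psi(u,e)]$ denotes the set of complete types $p(u)$ over $M$ all of whose realizations satisfy $\psi(u,e)$. By compactness this set is open.

Let $\mu$ be a Keisler measure on $M^n$. Choose a finitely additive probability measure $\lambda$, defined on \emph{all} subsets of $M^n$, which extends $\mu$. Put $\lambda^1=\lambda$ and
\[
\lambda^{k+1}(X)=\int \lambda^k(\{u : (u,c)\in X\})\,d\lambda(c)
\qquad (X\subseteq M^{n(k+1)}).
\]
Let $\mu_k$ be the restriction of $\lambda^k$ to the definable sets. We call $(\mu_k)_{k\geq 1}$ a \emph{sequence of powers} of $\mu$. Our results hold for every choice of $\lambda$. Since integration against $\lambda^k$ is iterated integration against $\lambda$, we have the following.
\begin{enumerate}[(P1)]
\item For $i_1<\dots<i_l\leq k$, the projection $(x_1,\dots,x_k)\mapsto(x_{i_1},\dots,x_{i_l})$ sends $\mu_k$ to $\mu_l$.
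\item $\mu_{k+l}(X\times Y)=\mu_k(X)\mu_l(Y)$.
\item If $\mu_{k+l}(\psi(u,v))>r$, where $|u|=nk$ and $|v|=nl$, then $\mu_k(\psi(u,c))>r$ for some $c\in M^{nl}$.
\end{enumerate}
By (P1), a cut charged by $\mu_k$ is charged by all later powers.

\subsection{The obstruction}\label{sec:obstruction}

Let $M$ be the ordered field of real algebraic numbers. Its irrational cuts correspond to the transcendental reals. Lebesgue measure on $[0,1]$ is a definable measure on $M$, although almost every type is an irrational cut. So the definability of a measure cannot be tested type by type.

One might instead expect a measure to be definable as soon as it charges no irrational cut. This is also false. Consider the uniform measure on a segment of a real line whose two coefficients are algebraically independent. A single random point of the segment does not determine any fixed transcendental number, but two points determine the line. The next example extends this observation to any number of points.

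\begin{example}\label{ex:curve}
Fix $k\geq 1$ and algebraically independent reals $\alpha_0,\dots,\alpha_k$. Let $A(X)=\sum_i\alpha_iX^i$. For a definable $Y\subseteq M^2$, let $\mu(Y)$ be the Lebesgue measure of $\{t\in[0,1] : (t,A(t))\in Y(\RR)\}$. We show that $\mu$ is not definable, and that $\mu_k$ charges no irrational cut.

Let $\varphi(x_1,x_2;y_0,\dots,y_k)$ be the formula $x_2>\sum_i y_ix_1^i$. In any finite definable partition of $M^{k+1}$, one piece contains all points of $M^{k+1}$ close enough to $\alpha$. Among those points are the coefficients of polynomials lying above $A$ on $[0,1]$, and of polynomials lying below it. Thus $\mu(\varphi(x,b))$ takes both values $0$ and $1$ on that piece, and $\mu$ is not $\varphi$-definable.

For $t\in[0,1]^k$ put $r(t)=(t_1,A(t_1),\dots,t_k,A(t_k))$. If the $t_i$ are distinct rationals, then the $A(t_i)$ are linearly independent rational linear forms in $\alpha$, so they are algebraically independent. Hence no non-zero polynomial over $\QQ$ vanishes at $r(t)$ for all $t$, and so $r(t)$ has algebraically independent coordinates for almost all $t$. For such $t$, the only type over $M$ with standard part $r(t)$ is $\tp(r(t)/M)$. By (P2), the standard part map sends $\mu_k$ to the law of $r(t)$, with $t$ uniform in $[0,1]^k$. So $\mu_k$ is the law of $\tp(r(t)/M)$.

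Suppose that $f$ is definable and that $f(r(t))=\gamma\in\RR$ for a set of $t$ of positive measure. That set is semialgebraic, so it contains an open box $B$. For every rational $t\in B$, the number $\gamma$ is algebraic over $\QQ(A(t_1),\dots,A(t_k))$. Given $R=\sum_{i\leq k}r_iX^i\in\QQ[X]$, let $\partial_R$ be the derivation of the algebraic closure of $\QQ(\alpha)$ with $\partial_R\alpha_i=r_i$. It depends linearly on $R$, and $\partial_R(A(s))=R(s)$ for $s\in\QQ$. Therefore $\partial_R\gamma=0$ whenever $R=\prod_i(X-t_i)$ for some rational $t\in B$. These polynomials span the space of polynomials of degree at most $k$, because $1$ and the elementary symmetric functions of $t$ are linearly independent. So every $\partial_R$ annihilates $\gamma$, and $\gamma$ is algebraic.
\end{example}

\section{Proof of the characterization}

\subsection{Irrational extensions}\label{sec:irr}

We begin with two standard properties of weak orthogonality.

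\begin{lemma}\label{lem:wo}
Let $K$ be a model and $B\supseteq K$.
\begin{enumerate}[(i)]
\item If $A\perp_K B$ and $N$ is a prime model over $B$, then $A\perp_K N$.
\item An element $z\notin K$ satisfies $z\perp_K B$ if and only if $\tp(z/K)$ is not realized in $\dcl(B)$. In that case it is not realized in a prime model over $B$ either.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $c$ be a tuple in $N$, and let $\chi(v)$ isolate $\tp(c/B)$. It is enough to see that $\chi(v)$ isolates a type over $AB$. Suppose that $a$ is a tuple in $A$, that $\psi(u,v)$ is over $B$, and that both $\chi(v)\wedge\psi(a,v)$ and $\chi(v)\wedge\neg\psi(a,v)$ are consistent. This is a first-order property of $a$ over $B$. Since $A\perp_K B$, it follows from a formula in $\tp(a/K)$, and so some tuple in $K$ has the same property. This contradicts the choice of $\chi$.

(ii) The equivalence holds because a $1$-type over $B$ is determined by its position relative to the points of $\dcl(B)$. The last sentence then follows from (i).
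\end{proof}

\begin{definition}
A model $K\succeq M$ is an \emph{irrational extension of height $r$} if there is a chain $M=K_0\prec\dots\prec K_r=K$ in which each $K_{i+1}$ is prime over $K_iz_i$, for some $z_i$ realizing an irrational cut of $K_i$.
\end{definition}

The next lemma splits a type into an irrational part and a definable part. For expansions of fields, this idea appears in the theory of $T$-convex valuations~\cite{DL} and in Tressl's proof of Fact~\ref{fact:MS}~\cite{Tre}. Part (ii) goes back to Marker~\cite{Mar}.

\begin{lemma}\label{lem:split}
\leavevmode
\begin{enumerate}[(i)]
\item Let $b\in\UU^m$ and let $N$ be prime over $Mb$. There is an irrational extension $K\subseteq N$, of height at most $m$, such that $\tp(b/K)$ is definable.
\item Let $K$ be an irrational extension, $t\in M$ and $w\in K\setminus\{t\}$. Then some element of $M$ lies strictly between $t$ and $w$.
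\end{enumerate}
\end{lemma}
\begin{proof}
(i) Start with $K_0=M$. If some $z_i\in\dcl(K_ib)$ realizes an irrational cut of $K_i$, let $K_{i+1}\subseteq N$ be prime over $K_iz_i$. Then $\dim(b/K_{i+1})<\dim(b/K_i)$, so the construction stops after at most $m$ steps, at some model $K$. By Lemma~\ref{lem:wo}(ii), a prime model over $Kb$ realizes no irrational cut of $K$. Now apply Fact~\ref{fact:MS}.

(ii) We treat $w>t$, by induction along the chain. Assume that $K_i$ omits the type $t^+=\{t<v<s : s\in M,\ s>t\}$, which then determines a complete type over $K_i$. By Lemma~\ref{lem:wo}(ii) we need only check that $\dcl(K_iz_i)$ omits it. Let $f$ be $K_i$-definable with $f(z_i)>t$. As the cut of $z_i$ is irrational, there are $s<z_i<s'$ in $K_i$ such that $f$ is monotone and greater than $t$ on $[s,s']$. Then $f(z_i)\geq\min\{f(s),f(s')\}>t$. This minimum lies in $K_i$, so it does not realize $t^+$, and neither does $f(z_i)$.
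\end{proof}

\begin{lemma}\label{lem:orth}
Let $K\succeq M$, and suppose that $\tp(b/K)$ is definable.
\begin{enumerate}[(i)]
\item If $L$ is an irrational extension and $L\perp K$, then $L\perp Kb$.
\item If $a\perp K$, then for every formula $\varphi(x,y)$ there is a definable set $D\in\tp(b/M)$ such that the truth value of $\varphi(a,b')$ is the same for all $b'\in D(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(L_i)$ and $(z_i)$ witness that $L$ is irrational. Assume inductively that $L_i\perp Kb$. Since $L_iz_i\perp K$, we have $z_i\perp_{L_i}L_iK$. Let $N$ be prime over $L_iK$. By Lemma~\ref{lem:wo}, $N$ omits $\tp(z_i/L_i)$, which therefore determines an irrational cut of $N$.

Let $b'$ realize the extension of $\tp(b/K)$ to $N$ given by the same defining scheme. As $\tp(b'/N)$ is definable, no element of $\dcl(Nb')$ realizes an irrational cut of $N$. So $\dcl(L_iKb')$ omits $\tp(z_i/L_i)$. Moreover $b'$ and $b$ have the same type over $L_iK$, because $L_i\perp Kb$. Hence $\dcl(L_iKb)$ omits $\tp(z_i/L_i)$ too, that is, $z_i\perp_{L_i}L_iKb$. Together with $L_i\perp Kb$ this gives $L_iz_i\perp Kb$, and then $L_{i+1}\perp Kb$ by Lemma~\ref{lem:wo}(i).

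(ii) By Lemma~\ref{lem:split}(i), a prime model over $Ma$ contains an irrational extension $L$ such that $\tp(a/L)$ is definable. We have $L\perp K$ by Lemma~\ref{lem:wo}(i), so $L\perp b$ by part (i). Choose $\theta(d,y)$, with $d$ in $L$, which is equivalent to $\varphi(a,y)$ on $L^{|y|}$. Since $d\perp b$, some $D\in\tp(b/M)$ implies either $\theta(d,y)$ or its negation.
\end{proof}

The following lemma controls the points of $M$ to which an externally defined function can be infinitely close. Its last step, that there are only finitely many pieces of full dimension, is the counting argument used in~\cite[Lemma 2.1]{AG}.

\begin{lemma}\label{lem:fibers}
Let $g(u,y)$ be a definable function with values in $M$, and let $a\in\UU^{|u|}$. Let $H_a$ be the set of all $(y,t)\in M^{|y|}\times M$ such that no element of $M$ lies strictly between $g(a,y)$ and $t$. Then $H_a$ is contained in a definable set $E$ all of whose fibers $E_y=\{t : (y,t)\in E\}$ are finite.
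\end{lemma}
\begin{proof}
Take an irrational extension $L$ with $\tp(a/L)$ definable. The partial function $y\mapsto\sup\{s\in L : s<g(a,y)\}$ is definable in $L$. Write it as $G(d,y)$, where $G$ is a definable partial function and $d$ is in $L$. If $(y,t)\in H_a$ then, by Lemma~\ref{lem:split}(ii), no element of $L$ lies strictly between $g(a,y)$ and $t$, and so $G(d,y)=t$.

For a finite set $F\subseteq H_a$ let
\[
C(F)=\{c\in M^{|d|} : G(c,y)=t \text{ for all } (y,t)\in F\}.
\]
This is a definable set, and it is non-empty since $M\preceq L$. Choose $F$ so that $C=C(F)$ has least dimension, and put
\[
E=\bigl\{(y,t) : \dim\{c\in C : G(c,y)=t\}=\dim C\bigr\}.
\]
Then $E$ is definable, and it contains $H_a$ by the choice of $F$. For fixed $y$, the map $c\mapsto G(c,y)$ on $C$ has only finitely many fibers of dimension $\dim C$, by the fiber dimension formula~\cite[Chapter 4, Section 1]{vdD}. So $E_y$ is finite.
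\end{proof}

We now bring in measures. Call $M$ \emph{countable} if both its universe and its language are. Let $M$ be countable, let $e$ be a finite tuple, and let $D_1\supseteq D_2\supseteq\cdots$ be definable sets generating $\tp(e/M)$. Then $[\psi(u,e)]$ is the increasing union of the clopen sets given by the formulas $(\forall y\in D_j)\,\psi(u,y)$. So any Keisler measure $\nu$ satisfies
\begin{equation}\label{eq:inner}
\nu[\psi(u,e)]=\lim_j\nu\bigl((\forall y\in D_j)\,\psi(u,y)\bigr).
\end{equation}
Suppose moreover that $[\psi(u,e)]\cup[\neg\psi(u,e)]$ has full measure. Applying~\eqref{eq:inner} to $\psi$ and to $\neg\psi$ we obtain
\begin{equation}\label{eq:limit}
\nu[\psi(u,e)]=\lim_j\nu(\psi(u,e_j)) \quad\text{whenever } e_j\in D_j(M).
\end{equation}
For a countable model $K$, the types $p$ over $M$ with $p\perp K$ form a Borel set, namely the intersection of the sets $[\psi(u,e)]\cup[\neg\psi(u,e)]$ with $e$ in $K$.

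\begin{lemma}\label{lem:main}
Let $M$ be countable, and let $\mu_k$, for $k\geq1$, be Keisler measures on $M^{nk}$ satisfying \textup{(P1)--(P3)}. Let $K$ be an irrational extension of height $r\geq 1$. If $\mu_{2^{r-1}k}$ charges no irrational cut, then $p\perp K$ for $\mu_k$-almost every $p$.
\end{lemma}
\begin{proof}
We use induction on $r$, for all $k$ simultaneously. Let $K$ be prime over $K'z$, where $K'$ is an irrational extension of height $r-1$ and $z$ realizes an irrational cut of $K'$. Both models are countable. We have $p\perp K'$ for $\mu_{2k}$-almost every $p$. This is trivial if $r=1$, and is the induction hypothesis otherwise. By (P1) the same holds for $\mu_k$.

Suppose that the conclusion fails. If $a\perp K'$ and $a\not\perp K$ then, by Lemma~\ref{lem:wo}, some element of $\dcl(K'a)$ realizes $\tp(z/K')$. By countability there are a total definable function $g(u,y)$ and a tuple $e$ in $K'$ for which the Borel set
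\[
S=\bigcap\bigl\{[s<g(u,e)<t] : s,t\in K',\ s<z<t\bigr\}
\]
has measure $\delta=\mu_k(S)>0$. Put $\eta=\delta/8$.

\begin{claim}\label{claim:atoms}
There is a definable set $E$ with finite fibers which has the following property. Let $y\in M^{|y|}$, and let $s<t$ be elements of $M$ such that the closed interval from $s$ to $t$ is disjoint from $E_y$. Then $(s,t)$ can be partitioned into finitely many points and intervals $I$, each satisfying $\mu_k(g(u,y)\in I)<\eta$.
\end{claim}
\begin{proof}[Proof of the claim]
The set $H_a$ of Lemma~\ref{lem:fibers} depends only on $\tp(a/M)$, and the condition $H_a\subseteq E$ is Borel. The definable sets with finite fibers form a countable family which is closed under finite unions. So by Lemma~\ref{lem:fibers} one of them, $E$, contains $H_a$ for a set of types of measure greater than $1-\eta$.

Let $y$, $s$ and $t$ be as in the claim, and let $\rho$ be the image of $\mu_k$ under $g(\cdot,y)$. Consider a type in $S_1(M)$ containing $s<v<t$. If it is an irrational cut then it has $\rho$-measure $0$, because $\mu_k$ charges no such cut. Otherwise it is either a point $t'\in M$ or one of the two cuts adjacent to such a point, where $s\leq t'\leq t$. If $g(a,y)$ realizes it, then $(y,t')\in H_a\setminus E$, so its $\rho$-measure is less than $\eta$. Thus every type in $(s,t)$ contains a definable set of $\rho$-measure less than $\eta$. The claim follows by compactness and o-minimality.
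\end{proof}

The fiber $E_e$ is a finite subset of $K'$, and the cut of $z$ is irrational. So we can choose $s<z<t$ in $K'$ such that the closed interval from $s$ to $t$ is disjoint from $E_e$, and such that
\begin{equation}\label{eq:annulus}
\mu_k\bigl([s<g(u,e)<t]\setminus S\bigr)<\eta^3/2 .
\end{equation}
Write $w=(e,s,t)$. Let $(D_j)$ be a decreasing sequence of definable sets generating $\tp(w/M)$, and pick $w_j=(e_j,s_j,t_j)\in D_j(M)$. Let $\psi(u_1,u_2,u_3,w)$ be the formula
\[
s<g(u_1,e)<g(u_3,e)<g(u_2,e)<t .
\]

\begin{claim}\label{claim:three}
$\mu_{3k}[\psi(u_1,u_2,u_3,w)]\geq\eta^3$.
\end{claim}
\begin{proof}[Proof of the claim]
For all large $j$, equation~\eqref{eq:limit} gives $\mu_k(s_j<g(u,e_j)<t_j)>7\eta$, and Claim~\ref{claim:atoms} applies to $(e_j,s_j,t_j)$. By grouping consecutive pieces of the resulting partition we find convex definable sets $I_1<I_3<I_2$ in $(s_j,t_j)$, with $\mu_k(g(u,e_j)\in I_i)\geq\eta$ for each $i$. Indeed, the first two groups can each be given measure in $[\eta,2\eta)$, which leaves more than $3\eta$ for the last. By (P2), $\mu_{3k}(\psi(u_1,u_2,u_3,w_j))\geq\eta^3$.

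Now $\psi$ is the conjunction of a formula in $(u_1,u_3)$ and a formula in $(u_2,u_3)$. By (P1), for $\mu_{3k}$-almost every type, the restrictions to both of these pairs are weakly orthogonal to $K'$. So $[\psi]\cup[\neg\psi]$ has full measure, and the claim follows from~\eqref{eq:limit}.
\end{proof}

By Claim~\ref{claim:three} and~\eqref{eq:inner}, there is $j$ such that $(\forall v\in D_j)\,\psi(u_1,u_2,u_3,v)$ has $\mu_{3k}$-measure greater than $\eta^3/2$. By (P3) there is $c\in M^{nk}$ such that $(\forall v\in D_j)\,\psi(u_1,u_2,c,v)$ has $\mu_{2k}$-measure greater than $\eta^3/2$. In particular $s<g(c,e)<t$ and, by (P1), both
\[
[s<g(u,e)<g(c,e)]\qquad\text{and}\qquad[g(c,e)<g(u,e)<t]
\]
have $\mu_k$-measure greater than $\eta^3/2$. However, $g(c,e)$ belongs to $K'$. So the first set is disjoint from $S$ if $g(c,e)<z$, and the second is disjoint from $S$ otherwise. This contradicts~\eqref{eq:annulus}.
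\end{proof}

\subsection{The proof}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $M$ be an o-minimal structure, let $\mu$ be a Keisler measure on $M^n$, and let $(\mu_k)$ be any sequence of powers of $\mu$. Then $\mu$ is definable if and only if no $\mu_k$ charges an irrational cut.

More precisely, if $\mu_{2^{m-1}}$ charges no irrational cut, then $\mu$ is $\varphi$-definable for every formula $\varphi(x,y)$ with $|y|=m$.
\end{theorem}
\begin{proof}
Call a real-valued function on $M^l$ a \emph{step function} if it takes finitely many values, each on a definable set. A measure $\nu$ is definable exactly when every function $b\mapsto\nu(\psi(u,b))$ is a uniform limit of step functions.

Suppose that $\mu$ is definable. We check by induction that so is each $\mu_k$. We have
\[
\mu_{k+1}(\psi(u,x,b))=\int\mu_k(\psi(u,c,b))\,d\lambda(c).
\]
If the integrand is uniformly within $\varepsilon$ of a step function $\sum_i r_i1_{Y_i}(c,b)$, then the integral is within $\varepsilon$ of $\sum_ir_i\,\mu((x,b)\in Y_i)$. The latter is a uniform limit of step functions of $b$, as required.

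Now let $f$ be definable and let $(P,Q)$ be an irrational cut. By o-minimality, every step function on $M$ is constant on some interval with one endpoint in $P$ and the other in $Q$. Since $t\mapsto\mu_k(f(u)<t)$ is a uniform limit of step functions, the infimum of $\mu_k(s<f(u)<t)$ over $s\in P$ and $t\in Q$ is $0$. So no power charges an irrational cut.

For the converse it suffices to prove the second statement of the theorem. Fix $\varphi(x,y)$ with $|y|=m$, and assume that $\mu_{2^{m-1}}$ charges no irrational cut. From here on we use only properties (P1)--(P3) of the powers.

\begin{claim}\label{claim:countable}
If $M$ is countable, then $\mu$ is $\varphi$-definable.
\end{claim}
\begin{proof}[Proof of the claim]
Fix $\varepsilon>0$. By compactness it is enough to show that every $q\in S_m(M)$ contains a set on which $b'\mapsto\mu(\varphi(x,b'))$ varies by at most $\varepsilon$.

Let $b$ realize $q$. By Lemma~\ref{lem:split}(i) there is an irrational extension $K$, of height at most $m$, such that $\tp(b/K)$ is definable. By Lemma~\ref{lem:main}, or trivially if $K=M$, we have $p\perp K$ for $\mu$-almost every $p$.

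Let $(D_j)$ be a decreasing sequence generating $q$. Let $C_j$ be the closed set of types $p$ that contain either all or none of the formulas $\varphi(x,b')$ with $b'\in D_j(M)$. The sets $C_j$ increase, and their union has full measure by Lemma~\ref{lem:orth}(ii). So $\mu(C_j)\geq1-\varepsilon$ for some $j$, and $D_j$ is the required set.
\end{proof}

Finally, let $M$ be arbitrary. We may pass to a reduct in a countable language which contains the order, the symbols of $\varphi$, and constants for the parameters of $\varphi$. Let $M^+$ be the expansion of this reduct by predicates for the sets
\[
\{b : \mu_k(\psi(u,b))>r\},
\]
where $k\geq 1$, $r\in\QQ$, and $\psi$ is a parameter-free formula of the reduct. Let $M_0$ be the reduct, to the language of these formulas, of a countable elementary substructure of $M^+$. The $\mu_k$ restrict to Keisler measures over $M_0$. These satisfy (P1) and (P2), and by elementarity they satisfy (P3).

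Observe that a function $f$ witnesses that $\mu_k$ charges some irrational cut if and only if there are rationals $r<r'$ such that the sets
\[
\{t : \mu_k(f(u)<t)>r\}\qquad\text{and}\qquad\{t : \mu_k(f(u)<t)>r'\}
\]
are equal and form the upper side of an irrational cut. For fixed $r$ and $r'$, this is a first-order condition in $M^+$ on the parameters of $f$. Hence the restriction of $\mu_{2^{m-1}}$ charges no irrational cut of $M_0$.

Given $\varepsilon>0$, Claim~\ref{claim:countable} now provides a finite definable partition of $M_0^m$ on each piece of which $\mu(\varphi(x,b))$ varies by at most $\varepsilon$. This says that, for $b$ and $b'$ in the same piece and rationals $r>r'+\varepsilon$, if $\mu(\varphi(x,b))>r$ then $\mu(\varphi(x,b'))>r'$. By elementarity, the corresponding partition of $M^m$ has the same property.
\end{proof}

The same lemmas describe how definable measures are built. Following Keisler~\cite{Kei}, a measure $\nu$ is \emph{smooth} if it has a unique extension to $\UU$. Equivalently (see~\cite{HPS}), $[\psi(v,b)]\cup[\neg\psi(v,b)]$ has full measure for every formula $\psi$ and every $b$ in $\UU$. We use the term for any finite measure with this property.

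\begin{theorem}\label{thm:decomposition}
Let $M$ be a countable o-minimal structure with definable Skolem functions. A Keisler measure $\mu$ on $M^n$ is definable if and only if there are a countable Borel partition $(S_i)$ of $S_n(M)$ and definable maps $h_i:M^n\to M^{r_i}$, with $r_i\leq n$, such that the following hold for every $i$.
\begin{enumerate}[(i)]
\item The image of $\mu|_{S_i}$ under $h_i$ is smooth.
\item If $\tp(a/M)\in S_i$, then the type of $a$ over the model $\dcl(Mh_i(a))$ is definable.
\end{enumerate}
\end{theorem}
\begin{proof}
Here prime models are definable closures. So the proof of Lemma~\ref{lem:split}(i) gives, for each $a\in\UU^n$, a definable map $h$ into some $M^r$, $r\leq n$, with two properties. First, each coordinate of $h(a)$ realizes an irrational cut of the model generated by $M$ and the earlier coordinates. Second, no element of $\dcl(Ma)$ realizes an irrational cut of $\dcl(Mh(a))$. For fixed $h$ this is a Borel condition on $\tp(a/M)$, since it is expressed by quantifying over countably many definable functions. Enumerating the maps $h$ and assigning each type to the first one that works, we obtain a partition satisfying (ii). In it each $\dcl(Mh_i(a))$ is an irrational extension.

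Suppose that $\mu$ is definable. Given $b$ in $\UU$, take an irrational extension $K$ with $\tp(b/K)$ definable. By Theorem~\ref{thm:main} and Lemma~\ref{lem:main}, $a\perp K$ for almost every $\tp(a/M)\in S_i$. For these types, Lemma~\ref{lem:orth}(i) gives $h_i(a)\perp b$. This proves (i).

Conversely, suppose that some partition and maps satisfy (i) and (ii). Fix $\varphi(x,y)$ and $b\in\UU^{|y|}$. By (i) and countability, $h_i(a)\perp b$ for almost every $\tp(a/M)\in S_i$. By (ii), $\varphi(a,y)$ is equivalent on $M^{|y|}$ to a formula over $Mh_i(a)$. So, for almost every type, the truth value of $\varphi(a,y)$ is constant on $D(M)$ for some $D\in\tp(b/M)$. We conclude as in the proof of Claim~\ref{claim:countable}.
\end{proof}

For formulas with $m\geq 2$ parameter variables, Theorem~\ref{thm:main} uses $2^{m-1}$ copies of the measure, while Example~\ref{ex:curve} shows that $m-1$ copies are not enough. Our bound is therefore optimal when $m\leq2$. We do not know the optimal bound for larger $m$.

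\begin{question}\label{q:copies}
Suppose that $\mu_m$ charges no irrational cut. Must $\mu$ be $\varphi$-definable for every formula $\varphi(x,y)$ with $|y|=m$?
\end{question}

\end{document}
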